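\documentclass[aps,prl,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{pf}[1][Proof]{\par\noindent\emph{#1.} }{\hfill$\Box$\par\medskip}

\newcommand{\cE}{{\cal E}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cT}{{\cal T}}
\newcommand{\EX}{{\bf E}}
\newcommand{\diam}{{\rm diam}}
\newcommand{\Dep}{{\rm Dep}}
\newcommand{\Ent}{{\rm Ent}}
\newcommand{\Law}{{\rm Law}}
\newcommand{\inp}{{\rm in}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Influence and Global Freezing in Random Boolean Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a criterion for a random Boolean network to forget its initial state. It applies to every distribution of transfer functions with bounded indegree, and consists of one number $\cI^*$ computed from the influences of those functions. If $\cI^*<1$, then with high probability all $2^n$ initial states contract exponentially fast onto a single configuration, apart from a set of nodes of bounded expected size. This holds at all times and for perturbations of any size. If $\cI^*>1$, there is no such contraction. Earlier proofs for general families follow a typical initial state for logarithmically many steps. Our result reaches the annealed critical line even when no frozen core can be grown from constant functions.
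\end{abstract}

\maketitle

\paragraph*{Introduction.}

Kauffman's random Boolean networks~\cite{Kauffman69} are a basic model of gene regulation and of the transition from order to chaos. Each of $n$ nodes holds a value in $\{-1,+1\}$. Node $v$ has inputs $v_1,\ldots,v_K$ and a \emph{transfer function} $f_v$, and all nodes are updated together by the map
\[
F(x)_v=f_v(x_{v_1},\ldots,x_{v_K}).
\]
Derrida and Pomeau~\cite{Derrida86} located the transition by an annealed approximation, in which the network is redrawn at each step.

For a network that is drawn once, Seshadhri \emph{et al.}~\cite{Seshadhri11} showed that one flipped bit in a uniformly random state produces an expected Hamming distance $\cI^t\pm n^{-1/4}$ after $t$ steps. Here $\cI$ is the average total influence, the functions must be balanced on average or have independent table entries, and $t$ is at most $t^*=\log n/(4\log K)$. A sequel~\cite{Seshadhri16} treats all distributions of functions, again for a logarithmic time; see also~\cite{Mozeika11}. Whether such short-run calculations govern the long run is left open in~\cite{Seshadhri11}.

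What is known about the long run is more limited. Lynch~\cite{Lynch02,Schober07} proved for a broad class of ordered networks that almost all nodes freeze from a given initial state. He also bounded the cycle lengths of two-input networks with enough constant functions~\cite{Lynch93}. Statements about \emph{all} initial states usually come from growing a frozen core out of the constant functions~\cite{Flyvbjerg88,Samuelsson06}. That procedure can stall~\cite{Moller12}, and it cannot start if there are no constant functions. Marcus \emph{et al.}~\cite{Marcus26} recently computed moments of the number of fixed points, and pointed to models that appear to freeze although the procedure fails.

We prove that below an explicit influence threshold, quiescence holds for all initial states, all perturbations and all times. This settles the quiescent side of the question in~\cite{Seshadhri11}.

\paragraph*{Assumptions.}

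Fix $K\ge2$ and an arbitrary distribution $\cT$ on functions $\{-1,+1\}^K\to\{-1,+1\}$. Each node independently draws its function from $\cT$ and its $K$ inputs independently and uniformly from all nodes. As in~\cite{Seshadhri16}, any bounded indegree distribution is covered by adding inputs that the function ignores. The results also hold if each node must have distinct inputs. That requirement is an event of probability bounded away from zero, so it changes only the constants in our upper bounds, and our lower bound uses only tree-like neighborhoods.

\paragraph*{Influence.}

The \emph{bias} of a state is the average of its coordinates. Let $f\sim\cT$, let $X$ have $K$ independent coordinates of mean $a\in[-1,1]$, and let $X^{(i)}$ be $X$ with coordinate $i$ flipped. The bias map and the biased total influence~\cite{Kahn88,Shmulevich04,Seshadhri16} are
\[
\phi(a)=\EX f(X),\qquad \cI(a)=\sum_{i=1}^K\Pr[f(X)\ne f(X^{(i)})].
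\]
The quantity that controls all initial states at once is
\[
\cI^*=\max\Big\{\sqrt{\cI(a)\,\cI(\phi(a))}\;:\;\phi(\phi(a))=a\Big\}.
\]
Only points of period one or two enter, however complicated the iteration of $\phi$ may be.

\paragraph*{Main Result.}

Write $\Delta$ for Hamming distance, and let
\[
\diam_t=\max_{x,y}\Delta(F^t(x),F^t(y)).
\]
This is the largest damage that any perturbation of any state can leave after $t$ steps.

\begin{theorem}\label{thm:main}
(a) Suppose $\cI^*<1$. There are constants $C$ and $\lambda<1$ depending only on $\cT$, and a node set $R$ and state $x^*$ depending on the network, such that $\EX|R|\le C$ and, with probability at least $1-C/n$,
\[
\big|\{v\notin R: F^t(x)_v\neq x^*_v\}\big|\le Cn\lambda^t\qquad\text{for all states $x$ and all $t\ge0$.}
\]
In particular $\EX[\diam_t]=O(n\lambda^t+1)$, uniformly in $n$ and $t$.

(b) Suppose $\cI^*>1$. There is $c>0$ such that $\EX[\diam_t]\ge cn$ for all large $n$ and all $t\le t^*$. So the conclusion of (a) fails.
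\end{theorem}

In case (a), every trajectory agrees with $x^*$ outside $R$ after $O(\log n)$ steps. There are then at most $2^{|R|}$ periodic states, so the number of attractors and their lengths are bounded in probability. The time $\log n$ cannot be improved in general. If $\cT$ contains no constant function, the root of a tree-like neighborhood can be steered to either value from its leaves, so almost no node is frozen at time $t^*$.

When $\phi$ has several stable fixed points, the initial state cannot be forgotten entirely. A local version still holds.

\begin{theorem}\label{thm:local}
Suppose $\phi^t(a)\to\rho$ and $\cI(\rho)<1$. Let $x$ have independent coordinates of mean $a$, independent of the network. There are constants $\eps>0$, $C$ and $\lambda<1$ such that for all $n$ and $t$,
\[
\EX\Big[\max_{y:\,\Delta(x,y)\le\eps n}\Delta(F^t(x),F^t(y))\Big]\le C(n\lambda^t+1).
\]
\end{theorem}

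Taking $a=0$ covers every family of~\cite{Seshadhri11} with $\cI<1$. The single random flip is replaced by $\eps n$ adversarial flips, and there is no time horizon.

Both theorems are proved in the supplement. We do not treat $\cI^*=1$, and part (b) does not assert that chaos lasts forever. The constant $C$ in (a) comes from a compactness argument and is not explicit, and we do not claim that $\lambda=\cI^*$.

\paragraph*{Applications.}

We now evaluate the criterion for several standard families.

{\bf Transfer functions with a bias $p$.} For independent table entries, $\phi$ is constant and $\cI^*=2Kp(1-p)$. Every initial state therefore freezes throughout the region $2Kp(1-p)<1$ predicted in~\cite{Derrida86}. Growing a frozen core does not give this. Take $K=10$ and $p=1/20$, so that $\cI^*=0.95$, and grow the core on a tree. If each input is undetermined with probability at least $0.9$, then at least seven are undetermined except with probability $\binom{10}{4}10^{-4}=0.021$. In that case the output is determined only if $128$ given table entries agree, which has probability below $0.002$. So at every depth, more than $90\%$ of the nodes remain undetermined.

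{\bf Sign-symmetric functions.} If $\cT$ is invariant under negating any one input, then $\phi(a)$ and $\cI(a)$ do not depend on $a$, and $\cI^*=\cI$. This includes threshold functions with independent uniform signs. It also includes uniformly chosen canalizing inputs and values with the remaining table entries uniform. There $\cI=(\bar K+1)/4$ for mean indegree $\bar K$~\cite{Shmulevich04,Seshadhri11}, so all states freeze when $\bar K<3$.

{\bf Strong majority functions.} For a fixed positive threshold, the influence of these functions tends to zero as the indegree grows~\cite{Seshadhri11}. With random input signs, Theorem~\ref{thm:main}(a) thus applies at all large indegrees, although no function is constant. Without signs, both constant states are fixed, and $\diam_t=n$. So the condition $\cI<1$ alone cannot replace $\cI^*<1$. Theorem~\ref{thm:local} still applies to the balanced version of this family.

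{\bf AND and NAND.} Let each node compute the AND of two inputs with probability $q\in(0,1)$, and the NAND otherwise. This is the example raised in Appendix D of~\cite{Marcus26}. The fraction $s$ of true nodes is mapped to $1-q+(2q-1)s^2$, and the influence is $2s$. For $q>1/2$ the map is increasing, and its only fixed point is below $1/2$. For $q<1/2$ it has a fixed point above $1/2$. Hence all states freeze for $q>1/2$, and the conclusion of Theorem~\ref{thm:main}(a) fails for $q<1/2$.

\newpage
\appendix
\setcounter{secnumdepth}{2}
\centerline{\Large \bf Supplemental Material}
\bigskip

\section{Preliminaries and notation}

{\bf Probability:} Logarithms are natural. We write $H$ for entropy, $D(\cdot\|\cdot)$ for relative entropy, and $|\mu-\mu'|$ for total variation distance. Pinsker's inequality reads $2|\mu-\mu'|^2\le D(\mu\|\mu')$. The letters $C,c$ denote positive constants independent of $n$ that may change between lines. We assume that $n$ is large; small $n$ is absorbed into $C$.

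{\bf Graphs:} Node $v$ has $K$ \emph{slots}, and slot $i$ points to $v_i$. In a fixed network, $V$ is a uniformly random node with inputs $V_1,\ldots,V_K$. For a function $g$ on nodes, $g_\inp=(g_{V_1},\ldots,g_{V_K})$. A node is \emph{tree-like to depth $t$} if the $1+K+\cdots+K^t\le 2K^t$ nodes found by following at most $t$ slots from it are distinct. For a given node this fails with probability at most $2K^{2t}/n$.

{\bf The annealed map:} To follow $r$ trajectories together, we use the alphabet $\{-1,+1\}^r$ and let functions act coordinatewise. For laws $\mu_i$ on this alphabet, $f(\mu_1,\ldots,\mu_K)$ is the law of $f$ applied to independent samples from them. Coupling gives
\begin{equation}\label{eq:lip}
|f(\mu_1,\ldots,\mu_K)-f(\mu'_1,\ldots,\mu'_K)|\le\sum_i|\mu_i-\mu_i'|.
\end{equation}
Put $\Psi\mu=\EX_{f\sim\cT}f(\mu,\ldots,\mu)$. If the initial values are independent with law $\mu$, then a node conditioned to be tree-like to depth $t$ has law $\Psi^t\mu$ at time $t$.

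\begin{claim}\label{clm:mf}
(i) Let $\phi(\rho)=\rho$ and $\cI(\rho)<\lambda_0<1$. There is a neighborhood $U$ of $\rho$ in $[-1,1]$ that $\phi$ contracts into itself, with the following property. If the two coordinates of a law on $\{-1,+1\}^2$ have means in $U$ and disagree with probability $d$, then after applying $\Psi$ they disagree with probability at most $\lambda_0d$.

(ii) If $\cI^*<1$, then $\phi$ has a unique fixed point $\rho$, and $\cI(\rho)=\cI^*$. Moreover $\Psi^t\mu\to\nu^*$ uniformly in $\mu$, where $\nu^*$ is the law under which all coordinates are equal and have mean $\rho$.
\end{claim}

\begin{pf}
Differentiating one coordinate at a time gives
\[
\phi'(a)=\tfrac12\sum_i\big(\EX[f(X)\mid X_i=1]-\EX[f(X)\mid X_i=-1]\big),
\]
where conditioning means setting $X_i$ to that value. So $|\phi'|\le\cI(\cdot)$, which gives the contraction in (i). Now replace the arguments of $f$ from one copy by those from the other, one slot at a time. Step $i$ changes the output only if the copies disagree in slot $i$ and $f$ is sensitive to that slot at the other arguments. These two events are independent, and the other arguments are independent with means in $U$. By continuity, the sensitivities sum to at most $\lambda_0$ when $U$ is small.

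For (ii), the polynomial $\phi(\phi(a))-a$ has a negative derivative at each of its zeros in $[-1,1]$, so it has only one. Thus $\phi$ has one fixed point and no point of least period two. Coppel's theorem~\cite{Coppel55} states that for a continuous self-map of a compact interval with no point of least period two, every orbit converges to a fixed point. Hence the increasing open sets $\phi^{-t}(U)$ cover $[-1,1]$, and by compactness one of them is the whole interval. Now apply (i) to each pair of coordinates.
\end{pf}

\section{Proof strategy}

Theorem~\ref{thm:main}(a) rests on two lemmas. The first, Lemma~\ref{lem:slow}, says that within a bounded time every trajectory comes close to standing still, and close to any other given trajectory. A union bound over the $2^n$ initial states is too expensive for this. Instead, we show that a trajectory which keeps moving can be resampled into so many similar trajectories that they exceed a first-moment count.

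The second, Lemma~\ref{lem:absorb}, says that a nearly motionless state is absorbed exponentially fast. We enclose it in a small invariant subcube and follow the images of that subcube. A node can stay undetermined for long only through long sensitive paths, which are rare, or through frequent branching, which needs exponentially many undetermined nodes at earlier times.

Several tools are borrowed. The counting inequality in Section~\ref{sec:color} is a directed form of the entropy inequalities for random regular graphs~\cite{Bowen10,Backhausz18}. Section~\ref{sec:slow} uses the idea of strong regularity~\cite{Alon00,Tao06}, and the device of conditioning on a few coordinates to remove correlations~\cite{Montanari08,Raghavendra12}. The three-valued fixed points of Section~\ref{sec:cover} are analogous to those used for satisfiability~\cite{Maneva07}, and we count them as fixed points and cycles are counted in~\cite{Samuelsson03,Marcus26}. Subcritical cascades were used in~\cite{Cooley21} to prove convergence of message passing from a random start.

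\section{Colorings of the network}\label{sec:color}

A \emph{coloring} $c$ gives each node one of finitely many colors. Let $\nu_c$ be the law of $c_V$, and define
\[
\Ent(c)=H(c_V\mid f_V,c_\inp),\qquad
\Dep(c)=D\big(\Law(f_V,c_\inp)\,\big\|\,\cT\otimes\nu_c^{\otimes K}\big).
\]
Thus $\Dep(c)$ measures how far the function and the input colors are from being independent samples.

\begin{definition}
A network is \emph{$M$-generic} if all but $n/M$ nodes are tree-like to depth $M$, and every random coloring $\mathbf c$ with a set of at most $M$ colors satisfies
\begin{equation}\label{eq:ent}
\tfrac1nH(\mathbf c)\le\EX[\Ent(\mathbf c)-\Dep(\mathbf c)]+1/M.
\end{equation}
The law of $\mathbf c$ may depend on the network, and $H(\mathbf c)$ is the entropy of the entire coloring.
\end{definition}

\begin{claim}\label{clm:generic}
For fixed $M$, the network is $M$-generic with probability $1-O(1/n)$.
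\end{claim}

\begin{pf}
The expected number of nodes that are not tree-like is $O(1)$, so Markov's inequality gives the first condition.

Call the law $\pi$ of $(c_V,f_V,c_\inp)$ the \emph{type} of $c$. It determines $\Ent$ and $\Dep$, and there are at most $n^C$ types. Fix $\pi$, with first marginal $\nu$. At most $e^{nH(\nu)}$ colorings have $\nu_c=\nu$. For each of them, the tuples $(f_v,c_{v_1},\ldots,c_{v_K})$ are independent with law $Q=\cT\otimes\nu^{\otimes K}$. The probability that $N$ independent samples from $Q$ have empirical law $Q'$ is at most $e^{-ND(Q'\|Q)}$. Applying this to each color class, the type is $\pi$ with probability at most $e^{-nD(\pi\|\nu\otimes Q)}$. Since
\[
D(\pi\|\nu\otimes Q)=\Dep+H(\nu)-\Ent,
\]
the expected number of colorings of type $\pi$ is at most $e^{n(\Ent-\Dep)}$. By Markov's inequality, with probability $1-n^Ce^{-n/(2M)}$ no type exceeds this bound by a factor $e^{n/(2M)}$. Finally, $H(\mathbf c)$ is at most the entropy of its type, which is $O(\log n)$, plus the expected logarithm of the number of colorings of that type.
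\end{pf}

\begin{claim}\label{clm:spread}
There is a nondecreasing function $\omega$, with $\omega(s)\to0$ as $s\to0$, such that in an $M$-generic network with $M\ge2$, every $g:[n]\to[0,1]$ satisfies $\sum_i\EX g(V_i)\le\omega(\EX g(V))$.
\end{claim}

\begin{pf}
Let $B$ be a node set of density $\beta\in(0,1)$, and let $q=\Pr[V_i\in B]$. Apply \eqref{eq:ent} to the indicator of $B$. By data processing, $q\log(1/\beta)-\log2\le\Dep\le\log2+1$, so $q\le3/\log(1/\beta)$. If $\EX g(V)=s\in(0,1)$, take $B=\{g>\sqrt s\}$, which has density at most $\sqrt s$. This gives $\EX g(V_i)\le\sqrt s+6/\log(1/s)$. Also $\EX g(V_i)\le1$ always.
\end{pf}

\section{Every trajectory slows down}\label{sec:slow}

Let $\Sigma=\{-1,+1\}^3$. We regard three trajectories as one trajectory $\xi_v(t)\in\Sigma$, and write $\nu_t$ for the law of $\xi_V(t)$.

\begin{lemma}\label{lem:slow}
Suppose $\cI^*<1$. For each $\eps>0$ there are $T$ and $M$ such that, in every $M$-generic network, every trajectory $\xi$ has $|\nu_t-\nu^*|\le\eps$ for some $t\le T$.
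\end{lemma}

\begin{pf}
Suppose not. Then for each $T$ there is an $M_T$-generic network, with $M_T=T\,8^{T+1}$, and a trajectory with $|\nu_t-\nu^*|>\eps$ for all $t\le T$.

\medskip\noindent\emph{Choice of parameters.} For a coloring $Y$, put
\[
\theta^Y_v(t)=\Law(\xi_V(t)\mid Y_V=Y_v),\qquad e(Y)=\frac1{T+1}\sum_{t=0}^TH(\xi_V(t)\mid Y_V).
\]
Let $e_T(m)\in[0,\log 8]$ be the minimum of $e(Y)$ over colorings with at most $m$ colors. Pass to a subsequence of $T$ along which $e_T(m)$ has a limit $e_\infty(m)$ for every $m$. These limits decrease to some $e_*$. Choose, in this order:
\begin{itemize}
\item $J\ge1$ such that $|\Psi^J\mu-\nu^*|\le\eps/4$ for all $\mu$, by Claim~\ref{clm:mf};
\item $\alpha>0$ such that $3JK^J\sqrt\alpha\le\eps/4$;
\item $m_1$ such that $e_\infty(m_1)<e_*+\alpha$, and then $L\ge J$ such that $\log m_1\le\alpha L$;
\item a sufficiently small $\gamma>0$, and then $m_2$ such that $e_\infty(m_2)<e_*+\gamma$;
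\item a sufficiently large $T$ in the subsequence.
\end{itemize}
Let $Y^1$ and $Y^2$ attain $e_T(m_1)$ and $e_T(m_2)$. Put $Y=(Y^1,Y^2)$, $m=m_1m_2$ and $\theta=\theta^Y$. For large $T$ we have $e(Y^1)-e(Y)\le\alpha$.

Let $Y'$ be any refinement of $Y$ whose number of colors is at most a bound fixed before $T$. For large $T$, $e(Y)-e(Y')\le\gamma$. This difference is the average over $v$ and $t$ of $D(\theta^{Y'}_v(t)\|\theta_v(t))$. By Pinsker's inequality,
\begin{equation}\label{eq:refine}
\frac1{T+1}\sum_{t=0}^T\EX\big|\theta^{Y'}_V(t)-\theta_V(t)\big|\le\sqrt\gamma .
\end{equation}

\medskip\noindent\emph{Step 1: $\theta$ nearly follows the dynamics.} Let $r_t=\EX|\theta_V(t+1)-f_V(\theta_\inp(t))|$. We show that
\begin{equation}\label{eq:orbit}
\frac1{T+1}\sum_{t<T}r_t\le\gamma':=2\sqrt\gamma+\omega(\sqrt\gamma).
\end{equation}
The coloring $c_v=(Y_v,\xi_v(0),\ldots,\xi_v(T))$ has at most $M_T$ colors. The pair $(f_V,c_\inp)$ determines $\xi_V(1),\ldots,\xi_V(T)$. So $\Ent(c)\le\log(8m)$, and \eqref{eq:ent} gives $\Dep(c)\le\log(8m)+1$.

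For a set $S\subseteq\{0,\ldots,T\}$ of times, define two refinements of $Y$:
\[
Y^S_v=(Y_v,\xi_v(S)),\qquad Z^S_v=(Y_v,f_v,Y^S_{v_1},\ldots,Y^S_{v_K}).
\]
Let $\nu(\cdot\mid y)$ be the law of $\xi_V(S)$ given $Y_V=y$, and put
\[
G(S)=\EX\,D\Big(\Law(\xi_\inp(S)\mid Y_V,f_V,Y_\inp)\,\Big\|\,\bigotimes_i\nu(\cdot\mid Y_{V_i})\Big).
\]
Then $G(\emptyset)=0$, and the chain rule gives
\begin{equation}\label{eq:inc}
G(S\cup\{t\})-G(S)=\EX\,D\Big(\Law(\xi_\inp(t)\mid Z^S_V)\,\Big\|\,\bigotimes_i\theta^{Y^S}_{V_i}(t)\Big)\ge0 .
\end{equation}
When $S$ contains all times, the chain rule also gives
\[
G(S)=\Dep(c)-\Dep(Y)+H(Y_V\mid f_V,Y_\inp)-H(Y_V\mid f_V,c_\inp)\le2\log m+4 .
\]
Start from the empty set, and keep adding any time whose increment \eqref{eq:inc} exceeds $\gamma$. This stops at a set $S$ with $|S|\le(2\log m+4)/\gamma$, for which every increment is at most $\gamma$. Use Pinsker's inequality and apply $f_V$, which is determined by $Z^S_V$. For every $t<T$ we get
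\[
\EX\big|\theta^{Z^S}_V(t+1)-f_V(\theta^{Y^S}_\inp(t))\big|\le\sqrt\gamma .
\]
The numbers of colors of $Y^S$ and $Z^S$ are bounded independently of $T$, so \eqref{eq:refine} applies to both. On average over $t$, replacing $\theta^{Z^S}$ by $\theta$ costs at most $\sqrt\gamma$. Replacing $\theta^{Y^S}$ by $\theta$ costs at most $\omega(\sqrt\gamma)$, by \eqref{eq:lip} and Claim~\ref{clm:spread} applied to the time average of $|\theta^{Y^S}_v(t)-\theta_v(t)|$. This proves \eqref{eq:orbit}.

\medskip\noindent\emph{Step 2: choosing a time.} Given $V$, draw $\zeta(0),\ldots,\zeta(T)$ independently with laws $\theta_V(0),\ldots,\theta_V(T)$. Then $(Y_V,\zeta(t))$ has the same law as $(Y_V,\xi_V(t))$, and $H(\zeta(t)\mid V)=H(\xi_V(t)\mid Y_V)$. For $t\le T-L$ let
\[
h_t=H(\zeta(t)\mid\zeta(t+1),\ldots,\zeta(t+L))-H(\zeta(t)\mid V)\ge0 .
\]
For a block $B$ of $L$ consecutive such times,
\[
\sum_{t\in B}H(\zeta(t)\mid\zeta(t+1),\ldots,\zeta(t+L))\le H(\zeta(B))\le\log m_1+\sum_{t\in B}H(\xi_V(t)\mid Y^1_V).
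\]
Summing over disjoint blocks, with fewer than $L$ times left over, gives
\[
\sum_{t\le T-L}h_t\le(T+1)\big(\alpha+e(Y^1)-e(Y)\big)+L\log8 .
\]
So for large $T$ the average of $h_t$ is at most $3\alpha$. By \eqref{eq:orbit}, the average of $r_t+\cdots+r_{t+L-1}$ is at most $2L\gamma'$. Markov's inequality yields a time $t\le T-L$ with
\[
h_t\le9\alpha,\qquad r_t+\cdots+r_{t+L-1}\le6L\gamma'.
\]

\medskip\noindent\emph{Step 3: resampling.} Fix this $t$. Draw $\tilde\xi_v(0)$ from $\theta_v(t)$, independently over $v$, and run the network for $L$ steps. This gives a random coloring $\mathbf c_v=(\tilde\xi_v(0),\ldots,\tilde\xi_v(L))$, with $H(\mathbf c)=nH(\zeta(t)\mid V)$.

Define $\mu_v(0)=\theta_v(t)$ and $\mu_v(j+1)=f_v(\mu_{v_1}(j),\ldots,\mu_{v_K}(j))$. If $v$ is tree-like to depth $L$, then $\tilde\xi_v(0),\ldots,\tilde\xi_v(L)$ depend on disjoint sets of initial values. They are therefore independent, with laws $\mu_v(j)$. The errors $\delta_j=\EX|\mu_V(j)-\theta_V(t+j)|$ satisfy $\delta_0=0$ and
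\[
\delta_{j+1}\le\omega(\delta_j)+6L\gamma',
\]
by \eqref{eq:lip} and Claim~\ref{clm:spread}. Hence
\begin{equation}\label{eq:track}
\big|\EX\nu_{\mathbf c}-\Law(\zeta(t),\ldots,\zeta(t+L))\big|\le1/M_T+\delta_1+\cdots+\delta_L .
\end{equation}
Since $L$ was fixed before $\gamma$ and $T$, we can make the right side as small as we wish.

Now $\Ent(\mathbf c)$ is at most the conditional entropy of the first letter given the other $L$, under the law $\nu_{\mathbf c}$. Conditional entropy is a concave, uniformly continuous function of a law on $\Sigma^{L+1}$. So \eqref{eq:ent} and \eqref{eq:track} give
\[
\EX\,\Dep(\mathbf c)\le\EX\,\Ent(\mathbf c)-H(\zeta(t)\mid V)+1/M_T\le h_t+\alpha\le10\alpha .
\]
Let $\tilde\nu_j$ be the empirical law of the letters $\tilde\xi_v(j)$. Data processing and Pinsker's inequality give $\EX|\tilde\nu_{j+1}-\Psi\tilde\nu_j|\le3\sqrt\alpha$ for $j<L$. The map $\Psi$ is $K$-Lipschitz by \eqref{eq:lip}, so
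\[
\EX|\tilde\nu_J-\nu^*|\le3JK^J\sqrt\alpha+\eps/4\le\eps/2 .
\]
Finally, $\zeta(t+J)$ has law $\nu_{t+J}$, so \eqref{eq:track} gives $|\EX\tilde\nu_J-\nu_{t+J}|\le\eps/4$. Thus $|\nu_{t+J}-\nu^*|<\eps$, a contradiction.
\end{pf}

\section{Covers and cascades}\label{sec:cover}

In this section and the next, $\rho$ is any fixed point of $\phi$, and $\cI(\rho)<\lambda_0<1$.

A \emph{pattern} is a string $z\in\{-1,+1,*\}^n$, viewed as the subcube in which the starred coordinates are free. Write $z\preceq z'$ for inclusion of subcubes. Extend each function to patterns: its value is a sign if all ways of filling in its starred arguments give that sign, and is $*$ otherwise. This extends $F$ to a map on patterns that preserves $\preceq$. A \emph{cover} is a pattern with $F(z)=z$. Slot $i$ of $v$ is \emph{open} for $z$ if $F(z)_v$ is a sign and becomes $*$ when the $i$th argument of $f_v$ is replaced by $*$.

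Let $p_{\pm1}=(1\pm\rho)/2$ and $p_*=0$. Let $\hat p_\sigma$ be the frequency of the symbol $\sigma$ in $z$. Call $z$ \emph{regular} if $|\hat p_\sigma-p_\sigma|\le\eta_0$ for all three symbols, and $z$ contains no sign $\sigma$ with $p_\sigma=0$. Put $q_\sigma=\Pr[f(Z)=\sigma]$, where $Z_1,\ldots,Z_K$ are independent with law $\hat p$. These are polynomials in $\hat p$, and $q=p$ when $\hat p=p$. For small $\eta_0$, every regular pattern satisfies
\begin{gather}
q_\sigma\ge p_\sigma/2,\qquad q_*\le\lambda_0\hat p_*,\label{eq:q}\\
\sum_{\sigma:\,p_\sigma>0}\frac{\hat p_\sigma}{q_\sigma}\sum_i\Pr[f(Z)=\sigma,\text{ slot $i$ open}\mid Z_i=\sigma']\le\lambda_0\qquad(\sigma'=\pm1).\label{eq:open}
\end{gather}
The bound on $q_*$ holds because a starred output needs either two starred arguments or one star in a sensitive slot. The left side of \eqref{eq:open} is continuous, and at most $\cI(\rho)$ when $\hat p=p$.

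\begin{claim}\label{clm:covers}
For small $\eta_0$, the expected number of regular covers with $k$ stars is at most $Ce^{-ck}$.
\end{claim}

\begin{pf}
The expected number of covers with frequencies $\hat p$ is the probability that $n$ independent samples from $q$ have frequencies $\hat p$. By \eqref{eq:q} the mean number of stars among the samples is at most $\lambda_0k$. By Chernoff's bound, there are exactly $k$ with probability at most $(\lambda_0e^{1-\lambda_0})^k$. If $|\rho|=1$, then $k$ determines $\hat p$ and we are done.

Otherwise let $N=n-k$, $\ell=n\hat p_{+1}$ and $r(\ell)=q_{+1}/(q_{+1}+q_{-1})$. Given $k$ stars, the probability of $\ell$ plus signs is binomial. By Stirling's formula it is at most
\[
Cn^{-1/2}\exp\big(-2(\ell-Nr(\ell))^2/N\big).
\]
With $k$ fixed, the derivative of $Nr(\ell)$ in $\ell$ equals $\phi'(\rho)$ at $\hat p=p$. It is therefore at most $\lambda_0$ when $\eta_0$ is small. So $\ell-Nr(\ell)$ increases by at least $1-\lambda_0$ with each unit step, and the sum over $\ell$ is $O(1)$.
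\end{pf}

Let $z$ be regular, and let $E$ be a node set containing its stars. Denote by $\cE(z,E)$ the event that $F(z)_v=z_v$ for all $v\notin E$.

\begin{definition}
A \emph{cascade} for $(z,E)$ is a node set $W$ with disjoint subsets of \emph{sources} and \emph{junctions}, such that:
\begin{itemize}
\item every node of $W\cap E$ is a source;
\item every junction has two slots pointing into $W$;
\item from every other non-source node, following open slots inside $W$ leads to a source or a junction.
\end{itemize}
We write $w$, $m$ and $b$ for the numbers of nodes, sources and junctions.
\end{definition}

\begin{claim}\label{clm:cascade}
There are $\delta,\eta_1,c_1>0$ such that the following holds for all $(z,E)$ as above, all $1\le w\le\eta_1n$ and all $\kappa\ge0$. Condition on $\cE(z,E)$ and on the functions and inputs of the nodes in $E$. Then a cascade of size $w$ with $m+b\le3\delta w$ and $m-b\le\kappa$ exists with probability at most $C(n/w)^\kappa e^{-c_1w}$.
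\end{claim}

\begin{pf}
Under the conditioning, the nodes outside $E$ are independent. By \eqref{eq:q}, each is conditioned on an event of probability at least $c$. So it has a slot pointing into a given set of size $s$ with probability at most $Cs/n$, and two such slots with probability at most $(Cs/n)^2$. By \eqref{eq:open}, for any node $u$, the expected number of nodes outside $E$ with an open slot pointing to $u$ is at most $\lambda_0$.

For a set $A$, let $\bar A$ be obtained by repeatedly adding nodes outside $E$ that have an open slot pointing into the current set. Explore $\bar A$ by processing one member $u$ at a time, and revealing which unreached nodes have an open slot pointing to $u$. During the first $s$ steps these events are conditionally independent, and the past raises their probabilities by a factor at most $(1-Cs/n)^{-1}$. So for a small constant $\eta_2$ and $s\le\eta_2n$, their probabilities sum to at most $\lambda_1=(1+\lambda_0)/2$. The number $X$ of nodes found in one step thus has conditional moment generating function $\EX e^{\tau X}\le\exp(\lambda_1(e^\tau-1))$ for $\tau\ge0$. If $|\bar A|\ge s$, then the first $s$ steps find at least $s-|A|$ nodes. Taking $\tau=\log(1/\lambda_1)$ gives
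\begin{equation}\label{eq:tail}
\Pr[|\bar A|\ge s]\le e^{\tau|A|-c_0s}\qquad(s\le\eta_2n),
\end{equation}
where $c_0=\tau-(1-\lambda_1)>0$.

Let $A$ consist of the sources and junctions of a cascade, so that $W\subseteq\bar A$. The set $\bar A$ does not depend on the inputs of the nodes in $A$. For $w\le s\le\eta_2n$, consider choices of sources and junctions for which $|\bar A|=s$ and every junction has two slots pointing into $\bar A$. Their expected number is at most
\[
\binom nm\binom nb\,e^{\tau(m+b)-c_0s}\Big(\frac{Cs}n\Big)^{2b}
\le\Big(\frac ns\Big)^{m-b}\Big(\frac{Cs}m\Big)^m\Big(\frac{Cs}b\Big)^be^{-c_0s}.
\]
Choose $\delta$ so small that $(Cs/j)^j\le e^{c_0s/4}$ for all $j\le3\delta s$. The last display is then at most $(n/w)^\kappa e^{-c_0s/2}$. Summing over $s\ge w$ and $m,b\le w$ gives $C(n/w)^\kappa e^{-c_0w/4}$.

It remains to consider $|\bar A|>\eta_2n$. For small $\eta_1$, a union bound in \eqref{eq:tail} shows that this happens for some $A$ with $|A|\le\eta_1n$ with probability at most $Ce^{-cn}\le Ce^{-cw}$.
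\end{pf}

\begin{claim}\label{clm:sparse}
If $\eta_1$ is small enough, then with probability $1-O(1/n)$ every cascade, for any $(z,E)$, with $w\le\eta_1n$ and $m\le\delta w$ has $m+b\le3\delta w$.
\end{claim}

\begin{pf}
At least $w-m+b$ slots of the nodes of a cascade point into it. So it suffices that no set of size $w\le\eta_1n$ has more than $(1+\delta)w$ internal slots, for then $b\le m+\delta w$. With $j=\lfloor(1+\delta)w\rfloor+1$, the expected number of such sets is at most
\[
\binom nw\binom{Kw}j\Big(\frac wn\Big)^j\le(e2^K)^w\Big(\frac wn\Big)^{j-w}.
\]
Since $j-w\ge1$, the terms with $w\le2/\delta$ sum to $O(1/n)$. For larger $w$ we have $j-w\ge1+\delta w/2$, so the term is at most $2^{-w}w/n$ when $\eta_1$ is small.
\end{pf}

\section{Absorption of slow states}

Let $R$ be the set of nodes that are starred in some regular cover. Claim~\ref{clm:covers} gives $\EX|R|\le C$.

\begin{lemma}\label{lem:absorb}
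There are $\eps>0$ and $\lambda<1$ such that the following holds with probability $1-O(1/n)$. Let $u$ and $y$ be any states with
\begin{equation}\label{eq:slow}
|{\rm bias}(u)-\rho|\le\eps,\qquad\Delta(u,F(u))\le\eps n,\qquad\Delta(u,y)\le\eps n .
\end{equation}
Then there is a regular cover $z^\infty$ such that, for every $k\ge0$, each of $F^k(u)$ and $F^k(y)$ differs from $z^\infty$ on at most $n\lambda^k$ nodes outside $R$.
\end{lemma}

\begin{pf}
We work on the event of Claim~\ref{clm:sparse}. Put $\eta=\min(\eta_1,\eta_0/2)$, and let $\eps$ be much smaller than $\delta\eta$.

\medskip\noindent\emph{Step 1: an invariant subcube.} If $|\rho|<1$, let $z=u$. If $|\rho|=1$, let $z$ be the constant state $\rho$, which is fixed by $F$ because $\phi(\rho)=\rho$. Let $E$ be the set of nodes where $z$, $F(z)$, $u$ and $y$ do not all agree. Then $z$ is regular, $|E|\le2\eps n$, and $\cE(z,E)$ holds.

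Write $z^W$ for $z$ with stars placed on $W$. Start from $W=E$, and as long as some $v\notin W$ has $F(z^W)_v=*$, add one such node. Each added node has either two slots pointing into the current set, or exactly one, which is then open for $z$. So $W$ is always a cascade with source set $E$.

Suppose that $W$ reaches the size $w=\lfloor\eta n\rfloor$. Then $m\le2\eps n\le\delta w$, and Claim~\ref{clm:sparse} gives $m+b\le3\delta w$. We bound the probability that such a cascade exists for any regular star-free $z$ and any $E$ with $|E|\le2\eps n$ for which $\cE(z,E)$ holds. By \eqref{eq:q},
\[
\Pr[\cE(z,E)]=\prod_{v\notin E}q_{z_v}\le C^{|E|}\prod_vq_{z_v}.
\]
The last product sums to at most $1$ over all $z$ with given frequencies, and there are at most $n+1$ frequencies. By Claim~\ref{clm:cascade} with $\kappa=2\eps n$, the probability is at most
\[
C(n+1)\,C^{2\eps n}\Big(\frac nw\Big)^{2\eps n}e^{-c_1w}\sum_{j\le2\eps n}\binom nj .
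\]
This is exponentially small when $\eps$ is small.

We may therefore assume that, for all $u$ and $y$, the process stops with $|W|<\eta n$. Put $z^0=z^W$. Then $u,y\preceq z^0$. For $v\notin W$, the value $F(z^0)_v$ is a sign, and it equals $F(z)_v=z_v$. Hence $F(z^0)\preceq z^0$. The patterns $z^k=F^k(z^0)$ decrease to a cover $z^\infty$, and $F^k(u),F^k(y)\preceq z^k$.

This cover agrees with $z$ outside $W$, so its frequencies are within $\eta_0$ of $p$. If $|\rho|=1$, it also contains the fixed state $z$, so the sign $-\rho$ does not occur in it. Thus $z^\infty$ is regular.

\medskip\noindent\emph{Step 2: large cascades have many sources.} Let $C_1=4/c_1$. With probability $1-O(1/n)$, for every regular cover, with $E$ its set of stars, every cascade of size $w\le\eta_1n$ satisfies
\begin{equation}\label{eq:many}
w>C_1\max(m-b,1)\log(n/w)\quad\Longrightarrow\quad m>\delta w .
\end{equation}
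Indeed, a counterexample has $m+b\le3\delta w$ by Claim~\ref{clm:sparse}. It also has $m-b\le\kappa:=w/(C_1\log(n/w))$ and $\kappa>1$. The latter forces $w\ge\min(\sqrt n,\frac12C_1\log n)$. The event that a pattern $z'$ is a cover is $\cE(z',E)$ together with a condition on the nodes in $E$. Given this event, Claim~\ref{clm:cascade} bounds the probability of a counterexample of size $w$ by $Ce^{-3c_1w/4}$. Summing over the possible $w$ gives $O(1/n)$. The expected number of regular covers is $O(1)$ by Claim~\ref{clm:covers}, and \eqref{eq:many} follows.

\medskip\noindent\emph{Step 3: exponential decay.} From now on, open slots and cascades refer to $z^\infty$ and its set of stars. If $v$ is starred in $z^0$ but not in $z^\infty$, define its \emph{level} as the last $j$ with $z^j_v=*$. Let $A_j$ be the set of nodes of level at least $j$. The patterns $z^j$ and $z^\infty$ agree outside $A_j$, and the stars of $z^\infty$ lie in $R$. So it suffices to prove $|A_k|\le n\lambda^k$.

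Let $v$ have level $j+1$. Then $F(z^j)_v=*$ while $F(z^{j+1})_v\ne*$, so some slot of $v$ points to a node of level exactly $j$. Mark one such slot, and call it the \emph{parent} slot. If another slot of $v$ points into $A_j$, mark one such slot as well, and call $v$ \emph{branching}. Otherwise the remaining arguments of $f_v$ are the same in $z^j$ and $z^\infty$, so the parent slot is open.

Fix $k$ with $A_k\neq\emptyset$, and put $s=\log(n/|A_k|)$. For $0\le j\le k$, let $W_j$ be the smallest set that contains $A_k$ and the targets of the marked slots of all its nodes of level above $j$. Then
\[
A_k=W_k\subseteq W_{k-1}\subseteq\cdots\subseteq W_0,\qquad W_j\subseteq A_j .
\]
Each $W_j$ is a cascade. Its sources are its nodes of level $j$, and its junctions are its branching nodes of higher level. Let $w_j,m_j,b_j$ be its parameters. Following parent slots shows that $m_j\ge1$. The sources of $W_j$ lie outside $W_{j+1}$, so
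\begin{equation}\label{eq:grow}
w_j\ge w_{j+1}+m_j .
\end{equation}

The non-source nodes of $W_j$ have $w_j-m_j+b_j$ marked slots in all. So $m_j-b_j$ is the number of nodes of $W_j$ minus the number of these slots. In passing from $W_{j+1}$ to $W_j$, no counted slot is lost, and each new node is the target of a newly counted slot. Hence $m_j-b_j\le m_{j+1}-b_{j+1}$. It follows that $m_i\ge\max(m_j-b_j,1)$ for all $i\ge j$. By \eqref{eq:grow},
\[
w_j\ge(k-j)\max(m_j-b_j,1).
\]

Since $\log(n/w_j)\le s$, the hypothesis of \eqref{eq:many} holds whenever $j<k-C_1s$. For each such $j\ge0$ we get $m_j>\delta w_j$, and then $w_{j+1}\le e^{-\delta}w_j$ by \eqref{eq:grow}. Therefore
\[
ne^{-s}=w_k\le ne^{-\delta(k-C_1s)},
\]
which is also trivially true if $k\le C_1s$. This rearranges to $s\ge\delta k/(1+\delta C_1)$. The lemma follows with $\lambda=e^{-\delta/(1+\delta C_1)}$.
\end{pf}

\section{Proof of the Main Theorems}

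\begin{pf}[Proof of Theorem~\ref{thm:main}(a)]
Take $\rho$ from Claim~\ref{clm:mf}(ii), and $\eps$, $\lambda$, $R$ from Lemma~\ref{lem:absorb}. Take $T$ and $M$ from Lemma~\ref{lem:slow} with tolerance $\eps/2$. With probability $1-O(1/n)$, the network is $M$-generic and the conclusion of Lemma~\ref{lem:absorb} holds. Let $x^*$ be any periodic state.

Given $x$, apply Lemma~\ref{lem:slow} to the trajectories starting at $x$, $F(x)$ and $x^*$. At some time $t_0\le T$, the states $u=F^{t_0}(x)$ and $y=F^{t_0}(x^*)$ satisfy \eqref{eq:slow}. Let $z^\infty$ be the resulting cover. Since $F^k(y)=x^*$ for arbitrarily large $k$, the state $x^*$ agrees with $z^\infty$ outside $R$. So for $t\ge T$, the state $F^t(x)$ differs from $x^*$ on at most $n\lambda^{t-T}$ nodes outside $R$. For $t<T$ the same bound is trivial. On this event $\diam_t\le2n\lambda^{t-T}+|R|$, and the complementary event contributes $O(1)$ to $\EX[\diam_t]$.
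\end{pf}

\begin{pf}[Proof of Theorem~\ref{thm:main}(b)]
It suffices to find a law $\mu$ on $\{-1,+1\}^2$ whose coordinates disagree under $\Psi^t\mu$ with probability bounded below uniformly in $t$. We then draw the two initial values at each node independently from $\mu$. For $t\le t^*$, a node is tree-like to depth $t$ with probability at least $1-2n^{-1/2}$, and the bound follows.

If $\phi\circ\phi$ has two fixed points $a\ne a'$, take $\mu$ with means $a$ and $a'$. The means then differ by $|a-a'|$ at even times and by $|\phi(a)-\phi(a')|>0$ at odd times. The disagreement probability is at least half of this difference.

Otherwise $\phi\circ\phi$ has a single fixed point $\rho$. Then $\phi(\rho)=\rho$ and $\cI(\rho)>1$. If $|\rho|=1$, every function in the support of $\cT$ maps the constant input $\rho$ to $\rho$, so $\phi'(\rho)=\cI(\rho)>1$. The intermediate value theorem would then give a second fixed point. Hence $|\rho|<1$. A law with both means equal to $\rho$ is determined by its disagreement probability $d\in[0,1-|\rho|]$, and $\Psi$ induces a continuous self-map $g$ of this interval. Considering the case where exactly one slot disagrees gives $g(d)=\cI(\rho)d+O(d^2)$. So $g(d)>d$ for small $d>0$, and $g$ has a positive fixed point. Let $\mu$ be the corresponding law.
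\end{pf}

\begin{pf}[Proof of Theorem~\ref{thm:local}]
By continuity $\phi(\rho)=\rho$. Let $\eps_0$ be the tolerance in Lemma~\ref{lem:absorb}. At a node that is tree-like to depth $t+1$, the pair $(F^t(x)_v,F^{t+1}(x)_v)$ has law $\Psi^t\mu$, where $\mu$ is a product law with means $a$ and $\phi(a)$. By Claim~\ref{clm:mf}(i), there is a fixed time $J$ at which its first mean is within $\eps_0/2$ of $\rho$ and its disagreement probability is at most $\eps_0/2$.

Two distinct nodes have disjoint tree-like neighborhoods of depth $J+1$ with probability $1-O(1/n)$, and their pairs are then independent. By Chebyshev's inequality, $u=F^J(x)$ satisfies the first two conditions of \eqref{eq:slow} with probability $1-O(1/n)$.

In a $2$-generic network, Claim~\ref{clm:spread} gives $\Delta(F(x'),F(y'))\le n\,\omega(\Delta(x',y')/n)$ for all states $x',y'$. So for small $\eps$, every $y$ within distance $\eps n$ of $x$ has $\Delta(u,F^J(y))\le\eps_0n$. Lemma~\ref{lem:absorb} now bounds the distance at time $t$ by $2n\lambda^{t-J}+|R|$, simultaneously for all such $y$, with probability $1-O(1/n)$. Taking expectations completes the proof.
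\end{pf}

\end{document}
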